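\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\gldim}{\operatorname{gldim}\nolimits}
\newcommand{\repdim}{\operatorname{repdim}\nolimits}
\newcommand{\op}{\operatorname{op}\nolimits}
\newcommand{\ser}{(\!(t)\!)}
\newcommand{\ra}{\mathfrak{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Representation dimension and twisted Laurent series]{Representation
dimension, quantum complete intersections and twisted Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G60, 16E10, 16S80}

\keywords{Representation dimension, quantum complete intersections,
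twisted Laurent series}

\begin{abstract}
We give a short and elementary proof that the representation dimension
of a quantum complete intersection of codimension $n$ lies between
$n+1$ and $2n$. The field, the exponents and the commutators are
arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

The representation dimension of an Artin algebra goes back to Auslander
\cite{Auslander}, who proved that it is at most two precisely for the
algebras of finite representation type. Lower bounds turned out to be
much harder to find than upper bounds. The first values greater than
three are due to Rouquier \cite{Rouquier2}, who obtained $n+1$ for the
exterior algebra on $n$ generators by estimating the dimension of its
stable module category.

In \cite[Theorem 4.5]{BO1}, Bergh and Oppermann proved the inequalities
$$n+1 \le \repdim \Lambda \le 2n$$
for a homogeneous quantum complete intersection $\Lambda$ of codimension
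$n$. Their proof of the lower bound rests on a long calculation with a
chain of maps between periodic modules, and needs further arguments for
odd $n$ and for finite fields. The simplest earlier proof we know of is
their second one \cite[Corollary 5.6]{BO2}, which applies whenever the
commutators are roots of unity. It computes enough of the Hochschild
cohomology ring to establish finite generation of cohomology, and then
invokes a theorem of Bergh \cite[Theorem 3.1]{Bergh} (see also
\cite{BIKO}) together with Rouquier's \cite[Proposition 3.7]{Rouquier2}.
For other commutators finite generation fails
(cf.\ \cite[Theorem 5.5]{BO2}).

In this paper, we prove both inequalities using only basic homological
algebra. The lower bound comes from the single element
$$\sigma = x_1^{a_1-1}t_1 + \cdots + x_n^{a_n-1}t_n,$$
where the $t_i$ are new variables, twisted so that the summands
anticommute. We need only differentiate $\sigma$ and compare one
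coefficient of $\sigma u$ with the same coefficient of $u \sigma$. There
are no triangulated categories, no cohomology operators and no case
distinctions. Moreover, the argument works for every quantum complete
intersection. To our knowledge, the lower bound is new when the
commutators are not all roots of unity.

Several of the ideas are borrowed. Testing modules against a linear
combination of nilpotent elements is the idea behind rank varieties
(cf.\ \cite{Carlson}, \cite{BEH}), and transcendental coefficients were
used for this purpose in \cite{BCR}. Varying such a combination to first
order is the mechanism of \cite[Lemma 9]{Oppermann1} and
\cite[Lemma 4.2]{BO1}, and the use of families of modules is developed
systematically in \cite{Oppermann2}. Differentiating a differential to
get a null-homotopy is a standard device for matrix factorizations (see
for instance \cite{Dyckerhoff}), and the induction in Lemma \ref{key} is
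a form of the ghost lemma \cite[Lemma 4.11]{Rouquier1}. Our contribution
is the choice of $\sigma$ and of its twisted coefficients, which makes
the nonvanishing step immediate. For the upper bound we use the same
module as \cite[Theorem 3.2]{BO1}, but write down the resolutions
directly. None of these results is assumed in the proof of the main
theorem.

\section{Representation dimension}

We work over an arbitrary field $k$. Modules are left modules, and
$\gldim$ stands for left global dimension; for a finite dimensional
algebra the side does not matter. If $\Lambda$ is such an algebra, then
its \emph{representation dimension} $\repdim \Lambda$ is the least value
of $\gldim \End_{\Lambda}(M)$, as $M$ runs through the finite
dimensional $\Lambda$-modules which are both generators and
cogenerators.

To bound this number from below, we need a way of recognizing rings of
large global dimension. The following lemma provides one.

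\begin{lemma}\label{key}
Let $B$ be a ring, let $y_1, \dots, y_n$ be $n \ge 1$ elements of $B$
with $y_i^2=0$ and $y_iy_j=-y_jy_i$, and put
$\sigma = y_1 + \cdots + y_n$. Suppose that
\begin{enumerate}
\item[(i)] for each $i$ there is a derivation $\partial_i$ of $B$ with
$\partial_i(\sigma)=y_i$,
\item[(ii)] no $u \in B$ satisfies both $u\sigma=0$ and
$\sigma u = y_1 \cdots y_n$.
\end{enumerate}
Then $\gldim B \ge n+1$.
\end{lemma}

\begin{proof}
Since $\sigma^2=0$, every $B$-module $N$ has a homology group
$$H(N) = \{ m \in N \mid \sigma m = 0 \} / \sigma N.$$
The $y_i$ anticommute with $\sigma$, and therefore act on $H(N)$. They
act as zero when $N$ is free. Indeed, if $b \in B$ and $\sigma b=0$,
then applying $\partial_i$ gives $y_ib = -\sigma \partial_i(b)$.

Consider a free resolution of $B/B\sigma$ which begins with the right
multiplication map $B \xrightarrow{\cdot \sigma} B$. Its syzygies are
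$$\Omega_1 = B\sigma, \qquad \Omega_2 = \{ u \in B \mid u\sigma = 0 \},
\qquad \Omega_3, \quad \dots$$
and they fit into exact sequences
$0 \to \Omega_{j+1} \to F_j \to \Omega_j \to 0$ with $F_j$ free. These
induce exact sequences
$$H(F_j) \to H(\Omega_j) \xrightarrow{\delta} H(\Omega_{j+1}),$$
where the connecting map $\delta$ lifts a cycle to $F_j$ and multiplies
it by $\sigma$. The first map commutes with the $y_i$, and $\delta$
anticommutes with them. As $y_i H(F_j)=0$, every $c \in H(\Omega_j)$
satisfies
\begin{equation}\label{step}
y_i c \neq 0 \quad \Longrightarrow \quad \delta(c) \neq 0.
\end{equation}

Let $c_1 \in H(\Omega_1)$ be the class of $\sigma$, and put
$c_{j+1} = \delta(c_j)$. Since $\sigma \in \Omega_1$ lifts to
$1 \in F_1 = B$, the element $c_2$ is the class of $\sigma$ in
$H(\Omega_2)$. We claim that
$$y_j y_{j+1} \cdots y_n \, c_j \neq 0 \qquad \text{for }
2 \le j \le n+1,$$
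an empty product being $1$. For $j=2$ this is assumption (ii), because
$y_2 \cdots y_n \sigma = \pm y_1 \cdots y_n$. If it holds for some
$j \le n$, then \eqref{step} applied to $c = y_{j+1} \cdots y_n c_j$
shows that it holds for $j+1$.

In particular $\delta(c_n) = c_{n+1} \neq 0$, so the sequence
$0 \to \Omega_{n+1} \to F_n \to \Omega_n \to 0$ does not split. Thus
$\Omega_n$ is not projective, and $B/B\sigma$ has projective dimension
at least $n+1$.
\end{proof}

\section{Quantum complete intersections}

From now on we fix integers $n \ge 1$ and $a_1, \dots, a_n \ge 2$, and
nonzero scalars $q_{ij} \in k$ for $1 \le i<j \le n$. The corresponding
\emph{quantum complete intersection} of codimension $n$ is
$$\Lambda = k \langle x_1, \dots, x_n \rangle /
(x_i^{a_i}, \; x_ix_j - q_{ij}x_jx_i \text{ for } i<j).$$
The \emph{homogeneous} algebra $\Lambda_n^a$ of \cite{BO1} is the
special case in which every $a_i$ equals $a$ and every $q_{ij}$ equals a
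fixed primitive $a$th root of unity.

The algebra $\Lambda$ is local, with basis the monomials
$x_1^{e_1} \cdots x_n^{e_n}$ for $0 \le e_i < a_i$. Taking the
coefficient of $x_1^{a_1-1} \cdots x_n^{a_n-1}$ in a product defines a
nondegenerate associative form, so $\Lambda$ is selfinjective. Hence a
finite dimensional module is a generator and a cogenerator if and only
if it has $\Lambda$ as a direct summand.

We obtain the upper bound by tensoring together $n$ complexes of length
at most two. These are the familiar almost split maps over a truncated
polynomial ring.

\begin{lemma}\label{onevariable}
Let $1 \le b \le a$. There is a complex $T \colon T_2 \to T_1 \to T_0$
of graded $k[x]/(x^a)$-modules and degree preserving maps, with
$T_0 = k[x]/(x^b)$ and each term a finite direct sum of cyclic graded
modules, such that the following holds for $1 \le c \le a$. The homology
of the subcomplex annihilated by $x^c$ is concentrated in homological
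degree zero, where it has dimension one if $c=b$ and zero otherwise.
\end{lemma}

\begin{proof}
Write $L_b = k[x]/(x^b)$, and let $L_b'$ be the same module with its
generator placed in degree one. Take for $T$ the complex
$$L_b' \xrightarrow{\left( \begin{smallmatrix} 1 \\ x
\end{smallmatrix} \right)} L_{b-1}' \oplus L_{b+1}
\xrightarrow{\left( \begin{smallmatrix} x & -1 \end{smallmatrix}
\right)} L_b \quad \text{if } b<a, \qquad
0 \to L_{a-1}' \xrightarrow{x} L_a \quad \text{if } b=a,$$
where $1$ denotes the natural surjection. In both cases
$0 \to T_2 \to T_1 \to T_0$ is exact, and it stays exact when we take
the kernel of $x^c$. The kernel of $x^c$ on $L_b$ has dimension
$\min(b,c)$, so the homology in degree zero has dimension
$$2\min(b,c) - \min(b-1,c) - \min(b+1,c) \qquad \text{or} \qquad
\min(a,c) - \min(a-1,c),$$
respectively. This is one if $c=b$ and zero otherwise.
\end{proof}

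\begin{proposition}\label{upper}
The inequality $\repdim \Lambda \le 2n$ holds.
\end{proposition}

\begin{proof}
For each tuple $b = (b_1, \dots, b_n)$ with $1 \le b_i \le a_i$, put
$M_b = \Lambda/(x_1^{b_1}, \dots, x_n^{b_n})$. The sum
$M = \bigoplus_b M_b$ has $\Lambda$ as a summand, so it suffices to show
that $\Gamma = \End_{\Lambda}(M)^{\op}$ has global dimension at most
$2n$.

If $N_i$ is a graded $k[x_i]/(x_i^{a_i})$-module for each $i$, then
$N = N_1 \otimes_k \cdots \otimes_k N_n$ is a $\Lambda$-module by
$$x_i (m_1 \otimes \cdots \otimes m_n) =
\Big( \prod_{j<i} q_{ji}^{-\deg m_j} \Big) \,
m_1 \otimes \cdots \otimes x_im_i \otimes \cdots \otimes m_n.$$
This is functorial for degree preserving maps. If each $N_i$ is cyclic
of dimension $b_i$, then $N$ is cyclic, is annihilated by the
$x_i^{b_i}$, and has dimension $\prod b_i$, so that $N \simeq M_b$.
Moreover, the scalar in the formula does not affect the kernel of a
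power of $x_i$. For any $N_1, \dots, N_n$ we therefore have, naturally,
$$\Hom_{\Lambda}(M_c,N) = \{ m \in N \mid x_i^{c_i}m=0 \text{ for all }
i \} = \bigotimes_{i=1}^n \{ m \in N_i \mid x_i^{c_i}m = 0 \}.$$

Now fix $b$, and let $C$ be the tensor product of the $n$ complexes
which Lemma \ref{onevariable} assigns to the pairs $b_i \le a_i$. It has
length at most $2n$, its terms are direct sums of modules of the form
$M_c$, and $C_0 = M_b$. By the lemma and the K\"unneth formula,
$\Hom_{\Lambda}(M_c,C)$ is exact for $c \neq b$, while for $c=b$ its
homology is one dimensional and lies in degree zero. Thus
$\Hom_{\Lambda}(M,C)$ is a projective resolution of a one dimensional
quotient of the $\Gamma$-module $\Hom_{\Lambda}(M,M_b)$. The $M_b$ are
indecomposable, being cyclic over a local algebra. Hence the
$\Hom_{\Lambda}(M,M_b)$ are the indecomposable projective
$\Gamma$-modules, and we have resolved every simple $\Gamma$-module in
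at most $2n$ steps.
\end{proof}

\section{Twisted Laurent series}

The elements $x_i^{a_i-1}$ have square zero, and they commute up to the
scalars $q_{ij}^{(a_i-1)(a_j-1)}$. We shall correct these scalars to
$-1$, and at the same time create the derivations needed in Lemma
\ref{key}, by adjoining variables $t_1, \dots, t_n$ with
$$t_it_j = p_{ij}t_jt_i, \qquad
p_{ij} = -q_{ij}^{-(a_i-1)(a_j-1)} \qquad (i<j).$$

To do this, we iterate Hilbert's construction of twisted Laurent series
(cf.\ \cite[\S 1]{Lam}). Given a $k$-algebra $R$, put $R_0 = R$, and let
$R_j$ be the ring of formal series $\sum_{l \ge l_0} f_l t_j^l$ with
$l_0 \in \mathbb{Z}$ and $f_l \in R_{j-1}$, multiplied according to the
rule $t_j f = \tau_j(f) t_j$. Here $\tau_j$ is the automorphism of
$R_{j-1}$ which multiplies the coefficient of
$t_1^{v_1} \cdots t_{j-1}^{v_{j-1}}$ by $\prod_{i<j} p_{ij}^{-v_i}$. We
denote $R_n$ by $R\ser$. Its elements are certain formal sums
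$\sum_{v \in \mathbb{Z}^n} r_v t^v$, where $r_v \in R$ and
$t^v = t_1^{v_1} \cdots t_n^{v_n}$, and the $t_i$ commute with $R$. Each
coefficient of a product is a finite sum, and $t^vt^{v'}$ is a scalar
multiple of $t^{v+v'}$. Consequently
$$\partial_i \Big( \sum r_v t^v \Big) = \sum v_i r_v t^v$$
defines a derivation of $R\ser$.

Passing to series does not increase the global dimension of a finite
dimensional algebra.

\begin{lemma}\label{series}
If $\Gamma$ is a finite dimensional $k$-algebra, then
$\gldim \Gamma\ser \le \gldim \Gamma$.
\end{lemma}

\begin{proof}
If $R$ is a division algebra, then so is each $R_j$: a nonzero element
has the form $(1-g)ft_j^l$, where $0 \neq f \in R_{j-1}$ and $g$
involves only positive powers of $t_j$, and $1-g$ is inverted by the
geometric series. If $R$ is finite dimensional, then expanding in a
basis gives $R\ser = R \otimes_k K$, where $K = k\ser$.

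Let $\ra$ be the radical of $\Gamma$. The ideal $\ra \otimes_k K$ of
$\Gamma\ser$ is nilpotent, with quotient $S = (\Gamma/\ra) \otimes_k K$.
By Wedderburn's theorem and the previous paragraph, $S$ is a product of
matrix rings over division rings. Every $\Gamma\ser$-module therefore
has a finite filtration whose factors are summands of direct sums of
copies of $S$. Finally, tensoring a projective resolution of
$\Gamma/\ra$ with $K$ shows that the $\Gamma\ser$-module $S$ has
projective dimension at most $\gldim \Gamma$.
\end{proof}

We can now prove the lower bound. It holds for every finite dimensional
algebra which has $\Lambda$ as a corner.

\begin{proposition}\label{lower}
If $\Gamma$ is a finite dimensional $k$-algebra with an idempotent $e$
such that $e \Gamma e \simeq \Lambda$, then $\gldim \Gamma \ge n+1$.
\end{proposition}

\begin{proof}
Identify $\Lambda$ with $e \Gamma e$, and in $B = \Gamma\ser$ put
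$$y_i = x_i^{a_i-1}t_i, \qquad \sigma = y_1 + \cdots + y_n.$$
Then $y_i^2=0$ since $2(a_i-1) \ge a_i$, and $y_iy_j=-y_jy_i$ by the
choice of the $p_{ij}$. Also $\partial_i(\sigma)=y_i$. By Lemmas
\ref{key} and \ref{series}, it remains to show that no $u \in B$
satisfies $u\sigma=0$ and $\sigma u = w$, where $w = y_1 \cdots y_n$.

Suppose that $u$ does. Replacing it by $eue$, we may assume that
$u \in \Lambda\ser$, and expand it in the monomials
$x_1^{e_1} \cdots x_n^{e_n}t^v$. Let $w_i$ be the product
$y_1 \cdots y_n$ with $y_i$ omitted. Both $w$ and the $w_i$ are nonzero
scalar multiples of monomials; let $\alpha_iw_i$, with $\alpha_i \in k$,
be the corresponding term of $u$. Multiplying by $y_i$ on either side
raises the exponents of $x_i$ and $t_i$ by $a_i-1$ and $1$, so this is
the only term of $u$ which contributes to the coefficient of $w$ in
$y_iu$ or in $uy_i$. Now $y_iw_i = (-1)^{i-1}w$ and
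$w_iy_i = (-1)^{n-i}w$. The equations $\sigma u = w$ and $u\sigma=0$
therefore give
$$\sum_{i=1}^n (-1)^{i-1}\alpha_i = 1 \qquad \text{and} \qquad
\sum_{i=1}^n (-1)^{n-i}\alpha_i = 0.$$
This is impossible, since the second sum is $(-1)^{n-1}$ times the
first.
\end{proof}

Combining the two propositions, we arrive at the main theorem. The case
$\Lambda = \Lambda_n^a$ is \cite[Theorem 4.5]{BO1}.

\begin{theorem}\label{main}
Every quantum complete intersection $\Lambda$ of codimension $n$, over
any field, satisfies
$$n+1 \le \repdim \Lambda \le 2n.$$
\end{theorem}

\begin{proof}
Let $M$ be a finite dimensional generator and cogenerator, and put
$\Gamma = \End_{\Lambda}(M)^{\op}$. The projection $e$ of $M$ onto a
summand $\Lambda$ satisfies
$e \Gamma e \simeq \End_{\Lambda}(\Lambda)^{\op} \simeq \Lambda$, so
$\gldim \Gamma \ge n+1$ by Proposition \ref{lower}. The upper bound is
Proposition \ref{upper}.
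\end{proof}

When all the exponents are two we get the exact value, and so extend
Rouquier's theorem to all quantum exterior algebras.

\begin{corollary}
If $a_1 = \cdots = a_n = 2$, then $\repdim \Lambda = n+1$ for every
choice of the commutators $q_{ij}$.
\end{corollary}

\begin{proof}
Auslander proved in \cite{Auslander} that the Loewy length of a
selfinjective algebra bounds its representation dimension from above.
Here the Loewy length is $n+1$, and Theorem \ref{main} gives the reverse
inequality.
\end{proof}

\begin{remarks}
(i) The same proof gives $\repdim \Delta \ge n+1$ for any finite
dimensional algebra $\Delta$ which contains $\Lambda$ as a subalgebra
and as a direct summand of $\Lambda$-bimodules. Indeed, up to Morita
equivalence the relevant algebras $\Gamma$ have a corner
$e \Gamma e = \Delta$, and in the proof of Proposition \ref{lower} we
apply a bimodule retraction $\Delta \to \Lambda$ to the coefficients of
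$eue$. For example, let $k$ have characteristic $p$, and let $E$ be an
elementary abelian subgroup of order $p^n$ of a finite group $G$. Then
$kE \simeq k[x_1, \dots, x_n]/(x_1^p, \dots, x_n^p)$, and the span of
$G \setminus E$ is a bimodule complement to $kE$ in $kG$. We recover the
bound $\repdim kG \ge n+1$ of \cite{Oppermann1}.

(ii) The proofs in \cite{BO1} and \cite{BO2} pass through a lower bound
for the dimension of the stable module category. Our argument bypasses
this invariant, and we make no claim about it.
\end{remarks}

\end{document}
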